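\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bd}{\mathbf d}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\OPT}{\ensuremath{\textsc{Opt}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\up}[1]{\lceil #1\rceil_\Gamma}

\title{A Simple Truthful PTAS for Combinatorial Allocation of Electric Power in Alternating Current Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction for alternating current (AC) power has complex-valued demands, and its capacity limits the magnitude of their sum. Chau, Elbassioni and Khonji gave a truthful PTAS for the resulting multi-minded \emph{complex-demand knapsack problem}, when all demands have arguments in $[0,\frac{\pi}{2}-\delta]$ for a constant $\delta>0$. Their proof approximates the capacity disk by polygons and reduces to multidimensional knapsack. We give a short, self-contained proof with no geometry and no reduction. The mechanism adds up all but $2/\epsilon$ of the demands with upward rounding, and optimizes by a single dynamic program. The proof also covers $\delta=0$, which they left open, and it lowers the exponent of the running time from $O(\cot^2(\delta/2)/\epsilon^2)$ to $O(1/\epsilon)$.
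\end{abstract}

\section{Introduction}

In most combinatorial auctions, supply is described by linear inequalities. Auctions for AC electric power are an exception. A load draws both active and reactive power, which are written as the two components of a complex number, and a generator or a line can carry a set of loads only if their sum has magnitude at most a given capacity. Choosing the most valuable such set is the \emph{complex-demand knapsack problem} (\textsc{CKP}) \cite{YC13}. In its multi-minded version, \textsc{MultiCKP}, each user offers a list of alternative demands. Users may misreport both the demands and their values, so one wants an approximation algorithm that can be combined with payments into a truthful mechanism.

The main theorem of Chau, Elbassioni and Khonji \cite[Theorem~5.11]{CEK16} provides one. For all $\epsilon,\delta>0$, it gives a truthful mechanism that obtains a $1-3\epsilon$ fraction of the optimal welfare when all demands have arguments in $[0,\frac{\pi}{2}-\delta]$. Its running time is $M^{O(\cot^2(\delta/2)/\epsilon^2)}$, where $M$ is the number of distinct declared demands.\footnote{Here and in Table~\ref{tab}, a factor polynomial in the input length is suppressed.}

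Their proof guesses a few large demands, replaces the disk by a polygon adapted to the guess, and calls a truthful PTAS for multidimensional knapsack with one dimension for each side. A packing argument bounds the value lost to the polygon. The polygon does not vary monotonically with the guess, so truthfulness needs further polygons and an estimate of how far a misreport can change them. That estimate requires $\delta>0$, and the authors ask whether the requirement can be removed \cite[Section~5]{CEK16}.

\subsection{Contribution}

We prove the theorem with $\delta=0$ and a smaller running time (Theorem~\ref{thm:main} and Table~\ref{tab}). We leave the disk unchanged and approximate the \emph{addition} of demands instead. The proof has two lemmas, followed by the usual VCG argument, and uses no outside result. The hardness results and the capacity-violating FPTAS of \cite{CEK16} are independent of this theorem, and we do not revisit them.

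\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\toprule
 & \cite[Theorem 5.11]{CEK16} & Theorem~\ref{thm:main}\\
\midrule
Arguments of demands & $[0,\frac{\pi}{2}-\delta]$ & $[0,\frac{\pi}{2}]$\\[2pt]
Social efficiency & $1-3\epsilon$ & $1-\epsilon$\\[2pt]
Running time & $M^{O(\cot^2(\delta/2)/\epsilon^2)}$ & $M^{O(1/\epsilon)}$\\
\bottomrule
\end{tabular}
\caption{Deterministic truthful mechanisms for \textsc{MultiCKP}.}
\label{tab}
\end{table}

\section{Related Work}

For linear constraints, the closest work is the truthful PTAS of Dobzinski and Nisan \cite{DN10} for multi-minded multi-unit auctions. Krysta, Telelis and Ventre \cite{KTV15} extended it to a constant number of goods. Like those mechanisms and that of \cite{CEK16}, ours is maximal-in-range \cite{NR07}.

We take a key idea from \cite{DN10,KTV15}: treat the most valuable users exactly, and pay for rounding the others by discarding the one with the largest demand in each coordinate. Section~5 of \cite{DN10} also chooses the supply reserved for the rounded users from a fixed geometric sequence. Guessing and discarding are older tools in non-strategic packing problems; see \cite{FC84,GZ10}. Merging the states of a dynamic program on a geometric grid is the classical trimming technique; see \cite{W00}. Our step is to put the rounding of partial sums into the definition of the range. The grid then depends neither on the residual capacity nor on the shape of the constraint.

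For the quadratic constraint, Yu and Chau \cite{YC13} gave a truthful constant-factor mechanism for single-minded users in the first quadrant. That case has no FPTAS unless P${}={}$NP \cite{W00,YC13}. Elbassioni and Nguyen \cite{EN17} used convex programming to obtain a non-strategic PTAS for quadratic constraints of constant completely positive rank. Klimm, Pfetsch, Raber and Skutella \cite{KPRS19} gave a truthful constant-factor mechanism for a general nonnegative convex quadratic constraint, where each user has one private value. Neither result gives a truthful PTAS, and we know of no earlier proof of one for \textsc{MultiCKP} other than the polygon argument.

\section{Problem Definitions and Notations}

We use the model of \cite{CEK16}. Write $d^{\rm R}$ and $d^{\rm I}$ for the real and imaginary components of $d\in\mathbb C$, and $f\le d$ if $f^{\rm R}\le d^{\rm R}$ and $f^{\rm I}\le d^{\rm I}$. All we need to know about the magnitude is that
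\begin{equation}\label{eq:disk}
\bzero\le f\le d\quad\text{implies}\quad |f|\le|d|.
\end{equation}

\subsection{Multi-minded Complex-demand Knapsack Problem}

The public data are the set of users $[n]=\{1,\dots,n\}$, a capacity $C$, and a possibly infinite set $\cD$ of demands in the closed first quadrant, with $\bzero\in\cD$. User $k$ declares a finite set $D_k\subseteq\cD$ containing $\bzero$, and nonnegative monotone values $v_k(f)$ for $f\in D_k$, with $v_k(\bzero)=0$. Her value for any $d\in\cD$ is
\[
v_k(d)=\max\{v_k(f): f\in D_k,\ f\preceq d\}.
\]
Here $f\preceq d$ means that $f=\bzero$, or that $f\le d$ and corresponding components have the same sign. Whatever sign is assigned to zero, it follows that
\begin{equation}\label{eq:val}
\text{for each $d\in\cD$ there is $f\in D_k$ with $f\le d$ and $v_k(f)=v_k(d)$.}
\end{equation}

An allocation $\bd=(d_1,\dots,d_n)\in\cD^n$ is \emph{feasible} if $|\sum_k d_k|\le C$. Let $\cX$ be the set of feasible allocations. Problem \textsc{MultiCKP}$[0,\frac{\pi}{2}]$ is to maximize the welfare $v(\bd)\triangleq\sum_k v_k(d_k)$ over $\cX$, and $\OPT$ denotes the maximum. Problem \textsc{MultiCKP}$[0,\frac{\pi}{2}-\delta]$ is the special case in which all arguments in $\cD$ are at most $\frac{\pi}{2}-\delta$. The input numbers are rational, $L$ is the input length, and $M\triangleq|\bigcup_k D_k|$.

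\subsection{Truthful Mechanisms}

\begin{definition}
A mechanism maps the declarations to an allocation $\bd\in\cX$ and payments $p_1,\dots,p_n\ge0$. If user $k$ has true valuation $\bar v_k$, her utility is $\bar v_k(d_k)-p_k$. The mechanism is \emph{truthful} if every user maximizes her utility by declaring her true demand set and values, whatever the others declare. It is \emph{$\alpha$-socially efficient} if it always achieves $v(\bd)\ge\alpha\cdot\OPT$.
\end{definition}

\section{A Truthful PTAS for \textsc{MultiCKP}$[0,\frac{\pi}{2}]$}\label{sec:ptas}

\noindent\textbf{Overview of Technique.}
We accept an allocation if it passes the capacity test when a few demands are added exactly and the rest are added with upward rounding, as in floating-point arithmetic. Rounding inflates a component of the sum by a factor of at most $e^{1/n}$. Deleting the largest term multiplies that component by at most $1-\frac1n\le e^{-1/n}$. So every feasible allocation is accepted after two deletions, and these cost little if the most valuable users are the exact ones. Rounded sums take few values, so the best accepted allocation can be found by dynamic programming.

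\subsection{The Range of Allocations}

Fix $\epsilon\in(0,1)$, and let
\[
t\triangleq\lfloor 2/\epsilon\rfloor,\qquad
\Gamma\triangleq\{0\}\cup\{(1+n^{-2})^{q}: q\in\mathbb Z\}.
\]
For $z\ge\bzero$, let $\up{z}$ be obtained by rounding both components of $z$ up to the nearest element of $\Gamma$. This map is monotone, and $z\le\up{z}\le(1+n^{-2})z$.

For $N\subseteq[n]$, define the \emph{rounded sum} $\sigma_N(\bd)$ as the final value of $s$ when we start from $s=\bzero$ and set $s\leftarrow\up{s+d_k}$ for each $k\in N$ in increasing order. It is monotone in each $d_k$. Since there are at most $n$ roundings and $(1+n^{-2})^n\le e^{1/n}$,
\begin{equation}\label{eq:round}
\sum_{k\in N}d_k\ \le\ \sigma_N(\bd)\ \le\ e^{1/n}\sum_{k\in N}d_k.
\end{equation}

\begin{definition}
The \emph{range} $\cS$ is the set of all $\bd\in\cD^n$ for which some $T\subseteq[n]$ with $|T|\le t$ satisfies
\begin{equation}\label{eq:range}
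\Big|\sum_{k\in T}d_k+\sigma_{[n]\setminus T}(\bd)\Big|\le C.
\end{equation}
\end{definition}

This definition involves only public data, and not the declarations.

\begin{lemma}\label{lem:approx}
$\cS\subseteq\cX$ and $\max_{\bd\in\cS}v(\bd)\ge(1-\epsilon)\OPT$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:disk} and the first inequality in \eqref{eq:round}.

Let $\bd$ be an optimal allocation. If $n\le t$, then $T=[n]$ shows that $\bd\in\cS$. Otherwise, let $T$ consist of $t$ users with the largest values $v_k(d_k)$, and let $N=[n]\setminus T$. For each $i\in\{{\rm R},{\rm I}\}$, pick a user in $N$ with the largest $d_k^i$. Obtain $\widetilde\bd$ from $\bd$ by giving $\bzero$ to the one or two users picked.

In each component, the sum over $N$ has lost its largest term, which is at least a $\frac1n$ fraction of it. By \eqref{eq:round},
\[
\sigma_N(\widetilde\bd)\le e^{1/n}\sum_{k\in N}\widetilde d_k
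\le e^{1/n}\Big(1-\frac1n\Big)\sum_{k\in N}d_k\le\sum_{k\in N}d_k.
\]
Thus $\sum_{k\in T}\widetilde d_k+\sigma_N(\widetilde\bd)\le\sum_{k\in[n]}d_k$, and $\widetilde\bd\in\cS$ by \eqref{eq:disk}.

A user in $N$ has no more value than any of the $t$ users in $T$, so her value is at most $\OPT/(t+1)$. Hence $v(\widetilde\bd)\ge(1-\frac{2}{t+1})\OPT\ge(1-\epsilon)\OPT$.
\end{proof}

\subsection{Optimizing over the Range}

Consider a list $\bd=(d_1,\dots,d_k)\in D_1\times\dots\times D_k$ and a set $T\subseteq[k]$ with $|T|\le t$. Their \emph{state} is
\[
(j,x,s)\triangleq\Big(|T|,\ \sum_{\ell\in T}d_\ell,\ \sigma_{[k]\setminus T}(\bd)\Big).
\]
Algorithm~\ref{alg} keeps one list for each state. The value of a list is $\sum_{\ell\le k}v_\ell(d_\ell)$.

\begin{algorithm}[ht]
\caption{\textsc{Rounded-PTAS}$(\{v_k,D_k\}_{k\in[n]},C,\epsilon)$}\label{alg}
\begin{algorithmic}[1]
\Require Multi-minded valuations $\{v_k,D_k\}_{k\in[n]}$; capacity $C$; accuracy $\epsilon$
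\Ensure An allocation of maximum welfare in $\cS$
\State Start with empty tables $U_0,\dots,U_n$; store the empty list in $U_0$ under $(0,\bzero,\bzero)$
\For{$k=1,\dots,n$}
  \For{each list $\bd$ in $U_{k-1}$, with its state $(j,x,s)$, and each $f\in D_k$}
    \State Store $(\bd,f)$ in $U_k$ under $(j,\,x,\,\up{s+f})$ \Comment{$k\notin T$}\label{ln:out}
    \State If $j<t$, also store it under $(j+1,\,x+f,\,s)$ \Comment{$k\in T$}\label{ln:in}
  \EndFor
  \State Under each state of $U_k$, keep only one list of maximum value
\EndFor
\State \Return a list of maximum value among those in $U_n$ with $|x+s|\le C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg} maximizes $v$ over $\cS$ in time $M^{t+3}\poly(L)$.
\end{lemma}

\begin{proof}
Lowering demands preserves \eqref{eq:range}, by \eqref{eq:disk} and the monotonicity of the rounded sum. So by \eqref{eq:val}, some maximizer of $v$ over $\cS$ lies in $D_1\times\dots\times D_n$.

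The state after user $k$ is determined by the previous state, by $d_k$, and by whether $k\in T$, as in lines~\ref{ln:out} and~\ref{ln:in}. By induction on $k$, the table $U_k$ therefore holds a most valuable list for every attainable state. For $k=n$, the test $|x+s|\le C$ is exactly \eqref{eq:range}. Hence the output is a maximizer.

We now count states. There are at most $n+1$ choices for $j$. There are at most $M^t$ choices for $x$, which is a sum of $t$ declared demands after padding with zeros. For $i\in\{{\rm R},{\rm I}\}$, let $\mu$ be the largest $i$-component among the terms of the rounded sum $s$, or $0$ if there are none. There are at most $M$ choices for $\mu$, and $\mu\le s^i\le3n\mu$ by \eqref{eq:round}. This interval contains at most $1+\ln(3n)/\ln(1+n^{-2})=O(n^3)$ elements of $\Gamma$. Each table thus has $O(M^{t+2}n^7)$ states, and each state has at most $2M$ extensions.

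The same interval shows that every power $(1+n^{-2})^q$ that occurs has $|q|\le\poly(L)$. All numbers are therefore rationals of polynomial length, and we can round by trying these exponents in turn. The final test is done exactly by squaring both sides.
\end{proof}

\subsection{Making the PTAS Truthful}

It remains to add VCG payments with respect to $\cS$, as in \cite{NR07}.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, \textsc{MultiCKP}$[0,\frac{\pi}{2}]$ has a deterministic, truthful, $(1-\epsilon)$-socially efficient mechanism with running time $M^{O(1/\epsilon)}\poly(L)$. In particular, so does \textsc{MultiCKP}$[0,\frac{\pi}{2}-\delta]$ for every $\delta>0$.
\end{theorem}

\begin{proof}
Allocate the output $\bd$ of Algorithm~\ref{alg}. By Lemmas~\ref{lem:approx} and~\ref{lem:dp}, it is feasible and has welfare at least $(1-\epsilon)\OPT$. Charge user $k$
\[
p_k\triangleq h_k-\sum_{\ell\ne k}v_\ell(d_\ell),\qquad\text{where}\quad
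h_k\triangleq\max_{\bd'\in\cS}\sum_{\ell\ne k}v_\ell(d'_\ell).
\]
Then $p_k\ge0$, because $\bd\in\cS$. We obtain $h_k$ by running the algorithm with $D_k$ replaced by $\{\bzero\}$, so the whole mechanism takes $n+1$ runs.

The utility of user $k$ is
\[
\Big(\bar v_k(d_k)+\sum_{\ell\ne k}v_\ell(d_\ell)\Big)-h_k.
\]
Whatever she declares, $\bd$ lies in the same set $\cS$, and $h_k$ is unchanged. If she declares the truth, then by Lemma~\ref{lem:dp} the allocation $\bd$ maximizes the expression in parentheses over all of $\cS$. So no other declaration gives her more utility.
\end{proof}

\section{Conclusion}

We gave a truthful PTAS for multi-minded complex demands in the whole first quadrant, using one rounding inequality and one dynamic program. The disk entered only through \eqref{eq:disk} and the final membership test. The same proof therefore handles any constraint $\sum_kd_k\in K$, where $m$ is fixed and $K\subseteq\mathbb R^m_+$ is a nonempty downward-closed set with a polynomial-time membership test. One takes $t=\lfloor m/\epsilon\rfloor$, discards one user for each of the $m$ components in Lemma~\ref{lem:approx}, and counts $M^{t+m}n^{O(m)}$ states in Lemma~\ref{lem:dp}. The set $K$ need not be convex. When it is a box, this recovers the truthful PTAS for multidimensional knapsack \cite{KTV15} that \cite{CEK16} uses as a subroutine.

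\end{document}
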